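\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Minimum total weighted completion time: \\ A classification by the rank of the processing times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimization of the total weighted completion time when the matrix of processing times has non-negative rank $d$. Uniformly related machines form the case $d=1$, which has an efficient polynomial time approximation scheme (EPTAS). With unbounded rank the problem is APX-hard. We determine the best type of approximation scheme for every $d$, both with and without release dates. For $d=2$ there is an EPTAS. For $d=3$ there is a quasi-polynomial time approximation scheme, but there is no PTAS unless the exponential time hypothesis fails. For $d\geq 4$ the problem is APX-hard. Both schemes follow from a single algorithm for an allocation problem on three-dimensional dominance orders, which is based on separators of string graphs.
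\end{abstract}

\section{Introduction}
We ask in which machine environments the total weighted completion time can be approximated arbitrarily well. There are $n$ jobs and $m$ machines, and we let $N=n+m$. Job $j$ has a weight $w_j>0$, a release date $r_j\geq 0$, and a vector $a_j$ of $d$ positive rationals. Machine $i$ has a vector $b_i$ of $d$ positive rationals, and it needs time
$$p_{ij}=a_{j1}b_{i1}+\cdots+a_{jd}b_{id}$$
to process $j$. A schedule gives every job one uninterrupted time interval on one machine. This interval cannot start before the release date, and the intervals of one machine are disjoint. If $C_j$ is the end of the interval of $j$, the cost is $\sum_j w_jC_j$.

We call $d$ the {\it rank} of the instance. Thus, rank means non-negative rank, and the vectors are a part of the input. The model is due to Bhaskara et al.~\cite{BKTW}. It describes jobs that need $d$ kinds of work, and machines with a separate speed for each kind. Rank one is the case of uniformly related machines, and unbounded rank gives unrelated machines.

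To state the result we need several notions. A PTAS finds, for every fixed $\eps>0$, a $(1+\eps)$-approximate solution in polynomial time. It is an EPTAS if its running time on an input $I$ is $f(1/\eps)\cdot|I|^{O(1)}$, where the exponent does not depend on $\eps$. A QPTAS may use time $2^{(\log|I|)^{O(1)}}$ for fixed $\eps$. The exponential time hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $M_0$ clauses cannot be decided in time $2^{o(M_0)}$ \cite{IPZ}.

\begin{theorem}\label{main}
There are constants $c,\eps_0>0$ such that the following holds, both with and without release dates.
\begin{enumerate}
\item For rank at most two there is an EPTAS.
\item For rank three there is a $(1+\eps)$-approximation algorithm with running time $2^{f(1/\eps)(\log N)^c}|I|^{O(1)}$. Under ETH, there is no $(1+\eps_0)$-approximation algorithm with running time $2^{O((\log|I|)^{c'})}$ for any $c'<2$. In particular, there is no PTAS.
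\item For rank at least four, it is NP-hard to approximate the problem within $1+\eps_0$.
\end{enumerate}
\end{theorem}

The algorithms are deterministic. The problem is strongly NP-hard already on identical machines \cite{GJ}, so the function $f$ of an EPTAS cannot be a polynomial unless P=NP. Rank three is not APX-hard unless NP has quasi-polynomial time algorithms. The theorem therefore gives the right type of result for every rank. We do not optimize $f$, which is doubly exponential, or the exponent $c$.

On one machine without release dates the problem is solved by Smith's rule \cite{Smith}. Skutella and Woeginger \cite{SW} gave the first approximation scheme for identical machines. Afrati et al.~\cite{Afrati} handled release dates, and also a constant number of unrelated machines. Chekuri and Khanna \cite{CK} obtained a PTAS for uniformly related machines with release dates. Epstein and Levin \cite{EL} improved it to an EPTAS, and their theorem, which is the starting point of this work, is the case $d=1$ of Theorem \ref{main}. On unrelated machines the problem is APX-hard \cite{HSW}. There, a ratio below $1.88$ is known with release dates \cite{IL}, and a recent preprint gives $1.3168+\eps$ without them \cite{TX}. We are not aware of an earlier approximation scheme or inapproximability result for this objective and a fixed rank $d\geq 2$.

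The effect of the rank has been studied for the makespan. Bhaskara et al.~\cite{BKTW} gave a QPTAS for rank two and proved APX-hardness for rank four. Chen et al.~\cite{CMYZ} proved APX-hardness for rank three, and Maack et al.~\cite{MPR} raised this lower bound to $3/2$. Theorem \ref{main} shows that the two objectives behave differently at rank three.

The schemes for related machines rely on the order of the machines by speed. In \cite{EL}, for example, the jobs left over by rounding a linear program are placed on one of the fastest machines. Already for rank two there may be many incomparable machines, each of which is the best one for some job. The reductions for the makespan do not carry over either. There, it suffices to overload one machine, while for a sum a constant fraction of the cost has to be affected.

\paragraph{Paper outline.}
Section \ref{sec:round} uses the shifting technique \cite{HM} to reduce the problem to a fractional packing problem with a bounded time horizon and an additive error. After taking logarithms, jobs and machines become points, and a job can use only machines whose points it dominates. By keeping a few machines available at all times, in the spirit of the pink machine of \cite{EL}, we ensure that each job dominates only a few machines by a large margin.

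Section \ref{sec:alloc} contains the main tool, an algorithm for allocation problems with this property in three dimensions. After a few jobs are deleted, such an instance splits into parts that interact only through a small number of chains. Linear grouping \cite{FL} reduces each chain to a few points, and dynamic programming applies. Recursion on cheap separators and guessing approximate profiles are known from other quasi-polynomial schemes \cite{AW,BCES}. The new ingredient is the separator for dominance orders.

Section \ref{sec:three} derives the QPTAS for rank three. Section \ref{sec:two} gives the EPTAS for rank two. We cut the instance into pieces with polylogarithmically many types of jobs and machines, and we use the multiplicity of a type as a third coordinate. The same algorithm is then applied to an instance of polylogarithmic size. Section \ref{sec:hard} proves the lower bounds. Multiplicities again simulate an additional coordinate, and they allow us to encode a formula with $M$ clauses in a rank three instance of size $2^{O(\sqrt M\log M)}$.

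\section{Rounding and shifting}\label{sec:round}
Inequalities between vectors are coordinatewise, and $\one$ is the all-ones vector. A {\it chain} is a set of pairwise comparable points. The constants in $O(\cdot)$ are absolute, and $f$ denotes a function that may change between occurrences.

\subsection{Shifting on the completion times}
In the {\it truncated problem} we schedule a subset of the jobs during $[0,1]$, and maximize the profit $\sum w_j(1-C_j)$ of the scheduled jobs. We always let $W$ be the total weight of the jobs of the current instance.

\begin{lemma}\label{trunc}
Let $1/\eps$ be an integer. A $(1+25\eps)$-approximate schedule can be found by solving at most $n/\eps^2$ truncated problems of the same rank, each with an additive error of $2^{-1/\eps^2}W$.
\end{lemma}
\begin{proof}
Let $\tilde C_j$ be the completion times of a $2$-approximate schedule, which can be computed in polynomial time on unrelated machines with release dates \cite{Sk}. Let $C^*_j$ be those of an optimal schedule, whose cost is $\opt$. Fix $z\in\{0,\ldots,\eps^{-2}-1\}$. For every integer $t$ let $H_t=2^{z+t/\eps^2}$, let $J_t=\{j:H_{t-1}<\tilde C_j/\eps\leq H_t\}$, and let $W_t$ be the weight of $J_t$.

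Solve the truncated problem for each non-empty $J_t$, with $H_t$ as the unit of time. Let $C'_j$ be the resulting completion time, where $C'_j=H_t$ for an unscheduled job. Then
$$\sum_{j\in J_t}w_jC'_j\leq\sum_{j\in J_t}w_jC^*_j+H_{t-1}W_t .$$
Run the unscheduled jobs as in the $2$-approximate schedule, delayed by $H_t$. They complete by time $(1+\eps)H_t$. Then delay the entire schedule of $J_t$ by $4H_{t-1}$. It now lies in $[4H_{t-1},4H_t]$, so the schedules of different sets do not overlap. The total cost is at most $(1+\eps)\opt+6\sum_tH_{t-1}W_t$.

As $z$ varies, the value $H_{t-1}$ of the set containing $j$ runs over distinct powers of two below $\tilde C_j/\eps$. Its average is thus at most $2\eps\tilde C_j$. For the best $z$ we get $\sum_tH_{t-1}W_t\leq4\eps\,\opt$.
\end{proof}

It therefore suffices to solve the truncated problem with an error of $O(\del)W$, where $\del\leq1/100$ and $1/\del$ is an integer. Until Section \ref{sec:hard} we assume $d\leq3$, and we let
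$$\theta=1+\del,\qquad G=\del^{-4},\qquad\sigma=\del/G,\qquad k=\del^{-2}.$$
We round all coordinates up to powers of $\theta$. This loses $O(\del)W$, as is seen by multiplying all times by $\theta^2$. Write $a_{jl}=\theta^{-\alpha_{jl}}$ and $b_{il}=\theta^{\beta_{il}}$. The integer vectors $\alpha_j$ and $\beta_i$ are the {\it points} of the job and the machine, and $p_{ij}$ is the sum of the {\it terms} $\theta^{\beta_{il}-\alpha_{jl}}$.

\subsection{A representation of schedules by boxes}
A {\it box} $B$ is a half-open interval in $[0,1]$ whose endpoints are multiples of $1/G$, and which is declared either {\it single} or {\it bulk}. Its length is $|B|$, and its {\it rate} is $1$ minus its right endpoint. Given a list of terms, round each one down to a multiple of $\sigma$. The list {\it fits} a single box $B$ if the rounded sum is at most $|B|$. It fits a bulk box $B$ if this sum is at most $\del|B|$. Job $j$ fits $B$ on machine $i$ if the terms of $p_{ij}$ fit $B$, and $B$ does not start before $r_j$.

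If $j$ fits $B$ on $i$, then $p_{ij}\leq(1+3\del)|B|$. Moreover, every term is below $1+\sigma<\theta$, so $\beta_i\leq\alpha_j$. A list that fits a box still fits it if a term decreases, or if a term changes and stays below $\sigma$.

In the {\it box problem}, each machine opens a set of disjoint boxes. The jobs are assigned fractionally, and possibly partially, to open boxes that they fit. A whole job has a {\it usage} of $1$ in a single box, and of $p_{ij}/|B|$ in a bulk box $B$. The total usage of each open box must be at most $1$. A job earns its weight times the rate of its box. Usage and profit are proportional to the assigned fraction. Note that if usages are too large by a factor of $1+O(\del)$, we can scale all fractions down and lose $O(\del)W$.

\begin{lemma}\label{boxes}
The optimum of the box problem is at least that of the truncated problem minus $O(\del)W$. Every solution of the box problem can be converted into a schedule in polynomial time, with a loss of $O(\del)W$.
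\end{lemma}
\begin{proof}
Consider one machine in a solution of the truncated problem. For $t=0,1,\ldots$, take the jobs that start in $[t\del,(t+1)\del)$. Those with processing time at most $\del^3$ get one bulk box, whose length is their total processing time plus $\del^2$. Each of the others then gets a single box of its own length, in the original order. All lengths are rounded up to multiples of $1/G$. Each of these boxes starts at $(t+1)\del$ or at the end of the previous box, whichever is later.

The total added length is at most $(\del^2+\del^4)/\del+\del^{-3}/G\leq3\del$. The box of job $j$ ends a run of consecutive boxes that starts at some time $(s+1)\del$, and whose jobs were originally processed within $[s\del,C_j+2\del]$. Hence it ends by $C_j+6\del$. Dropping the boxes that end after time $1$ proves the first claim.

For the second claim we use the rounding of Shmoys and Tardos \cite{ST}. It turns a fractional assignment into an integral one of at least the same profit, with two guarantees for each box. The number of its jobs is at most their fractional number rounded up. Its total processing time grows by at most that of one job that was fractionally assigned to it. Thus the jobs of $B$ need time at most $(1+4\del)|B|$, and it suffices to multiply all endpoints by $1+4\del$ and drop the jobs that complete after time $1$.
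\end{proof}

From now on we solve the box problem. {\it Rounding the weights} means deleting the jobs of weight below $\del W/N$, and rounding the other weights down to the form $w_j=W\theta^{-\nu_j}$ for an integer $\nu_j\geq0$. It loses $O(\del)W$ and leaves $f(1/\del)\log N$ distinct weights.

\subsection{Reserving machines for tiny jobs}
Suppose that the jobs are partitioned into at most $T$ classes. A machine is {\it fast} for a class if the total processing time of the class on it is below $\sigma/T$.

\begin{lemma}\label{reserve}
With a loss of $2\del W$, the box problem reduces in polynomial time to $1/\del$ instances in which every class has fewer than $k$ fast machines. Each instance is obtained by deleting machines and entire classes.
\end{lemma}
\begin{proof}
Color the machines with $1/\del$ colors. In the instance of a given color, the machines of this color are reserved, and each of them opens $G$ bulk boxes. If a class has a reserved fast machine, each of its jobs is put there, in the first box that its release date allows (if there is one). This is feasible, and no solution gives these jobs better rates. Any other class with at least $k$ fast machines is {\it lost}. We delete both kinds of classes and the reserved machines.

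For a random coloring, the expected lost weight, summed over the colors, is at most $(1-\del)^kW/\del\leq W$. The method of conditional expectations finds a coloring that attains this bound. The profits of an optimal solution on the machines of the different colors also sum to at most $W$. So for some color the two losses together are at most $2\del W$.
\end{proof}

Let $\Lambda_0$ be the least integer with $3\theta^{-\Lambda_0}<\del\sigma/N^2$, so $\Lambda_0\leq f(1/\del)\log N$. We apply Lemma \ref{reserve} with $T=N$ and a class for each job. We may then assume that
\begin{equation}\label{shallow}
\mbox{for every job $j$, fewer than $k$ machines $i$ satisfy $\beta_i+\Lambda_0\one\leq\alpha_j$.}
\end{equation}

\section{An approximation scheme for shallow allocation}\label{sec:alloc}
An {\it allocation instance} consists of finite sets of clients $\C$, suppliers $\cS$, and commodities $\K$, and an integer $\Lambda\geq1$.
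\begin{itemize}
\item Commodity $\kappa$ has an offset $o_\kappa\in\{0,\ldots,\Lambda\}^3$.
\item Client $c$ has a point $\alpha_c\in\mathbb Z^3$, a demand $w_c>0$, and a profit $\pi_{c\kappa}\in[0,1]$ per unit of each commodity.
\item Supplier $s$ has a point $\beta_s\in\mathbb Z^3$ and a non-empty down-closed set $\F_s\subseteq\mathbb R_{\geq0}^{\K}$ of feasible supplies, which is given by a membership test.
\end{itemize}
A triple $(c,s,\kappa)$ is {\it admissible} if $\beta_s+o_\kappa\leq\alpha_c$. An allocation gives an amount $y_{cs\kappa}\geq0$ to each admissible triple, such that $\sum_{s,\kappa}y_{cs\kappa}\leq w_c$ for every $c$, and $(\sum_cy_{cs\kappa})_{\kappa\in\K}\in\F_s$ for every $s$. Its profit is $\sum\pi_{c\kappa}y_{cs\kappa}$. The instance is {\it $k'$-shallow} if for every client $c$, at most $k'$ suppliers satisfy $\beta_s+\Lambda\one\leq\alpha_c$.

\begin{theorem}\label{engine}
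For a $k'$-shallow instance of total demand at most $W$, an allocation within $O(\del)W$ of the optimum can be found with $2^P$ arithmetic operations and membership tests. Here $P$ is a fixed polynomial in $k'$, $\Lambda$, $|\K|$, $1/\del$, and $\log(|\C|+|\cS|)$.
\end{theorem}

Let $u=\del W/(|\C||\cS||\K|)$. Rounding all amounts down to multiples of $u$ loses at most $\del W$. We therefore replace $c$ by $\lfloor w_c/u\rfloor$ clients of demand $u$, each of which is served by at most one triple. In the rest of this section these are the clients, and their number is $U\leq|\C||\cS||\K|/\del$.

\subsection{Separation by chains}
A triple {\it passes through} a point $z$ if $\beta_s+o_\kappa\leq z\leq\alpha_c$. It passes through a chain if it passes through one of its points. All our chains lie in the set $Z$ of points in which every coordinate exceeds that of some client or supplier by an integer in $[0,\Lambda]$. We have $|Z|\leq((|\C|+|\cS|)(\Lambda+1))^3$.

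A string graph is an intersection graph of curves in the plane. Matou\v{s}ek \cite{Mat} proved that a string graph with $E\geq2$ edges has $O(\sqrt E\log E)$ vertices whose removal leaves no component with more than $2/3$ of the vertices. In any graph with $V$ vertices, the algorithm of Leighton and Rao \cite{LR} finds in polynomial time such a set, with $3/4$ in place of $2/3$, which is at most $O(\log V)$ times larger than the best set for $2/3$.

\begin{lemma}\label{sep}
Let $R\geq4$ be an integer, and consider any $V>R$ clients and any set of suppliers. In polynomial time we can find $O(k'R^3\Lambda^3)$ chains, discard $O(V\sqrt{\Lambda/R}\log^2V)$ clients, and partition the remaining clients and the suppliers, such that the following holds. Every part has at most $3V/4$ clients, and every admissible triple whose client and supplier are in different parts passes through one of the chains.
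\end{lemma}
\begin{proof}
In each coordinate, sort the clients and {\it mark} the value of every $\lceil V/R\rceil$-th one. Mark also one integer below and one above the values of all clients and suppliers. There are at most $R+2$ marked values in each coordinate, and at most $V/R$ clients lie strictly between two consecutive ones.

Call a supplier $s$ {\it buried} if $\beta_s+\Lambda\one\leq v\leq\alpha_c$ for some client $c$ and some point $v$ whose three coordinates are marked. Each $v$ buries at most $k'$ suppliers, so there are at most $k'(R+2)^3$ of them. We take two kinds of chains. The first kind consists of the single points $\beta_s+o$, where $s$ is buried and $o\in\{0,\ldots,\Lambda\}^3$. The second consists of the axis-parallel lines, intersected with $Z$, in which each of the two fixed coordinates exceeds a marked value by an integer in $[0,\Lambda]$.

Consider a pair $(c,s)$ with $\beta_s\leq\alpha_c$. Coordinate $l$ is {\it clean} for the pair if $[\beta_{sl},\alpha_{cl}]$ contains no marked value. The pair is {\it live} if $s$ is not buried and at least two coordinates are clean.

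An admissible triple $(c,s,\kappa)$ whose pair is not live passes through a chain. This is clear if $s$ is buried. Otherwise, two coordinates are not clean. If $v$ is a marked value in $[\beta_{sl},\alpha_{cl}]$, then $\max\{v,\beta_{sl}+o_{\kappa l}\}$ belongs to both $[v,v+\Lambda]$ and $[\beta_{sl}+o_{\kappa l},\alpha_{cl}]$. Use this value in the two coordinates, and the value of $\alpha_c$ in the third.

It remains to separate the live pairs. Let $\varphi$ rescale each axis by the increasing piecewise linear map that takes the marked values to $0,1,2,\ldots$. For a client $c$, take the union of the segments from $\varphi(\beta_s)$ to $\varphi(\alpha_c)$ over its live pairs, and project it to the plane along $\one$. This set is connected and can be traced by a curve. Hence the intersection graph of these sets is a string graph, in which the clients without live pairs are isolated.

We bound its degrees. If $c$ and $c'$ are adjacent, then, up to exchanging their roles, there are points $z$ and $z'=z+t\one$ with $t\geq0$ on the segments of live pairs $(c,s)$ and $(c',s')$. Suppose that $t\geq\Lambda+1$. Since $\varphi(\beta_s)\leq z$ and $z'\leq\varphi(\alpha_{c'})$, each interval $[\beta_{sl},\alpha_{c'l}]$ contains $\Lambda+1$ marked integers. The largest ones form a point $v$ with $\beta_s+\Lambda\one\leq v\leq\alpha_{c'}$, so $s$ is buried, a contradiction. Thus $t<\Lambda+1$.

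The two pairs have a common clean coordinate $l$. In this coordinate, $z$ and $\varphi(\alpha_c)$ lie in the same open interval between consecutive integers, and so do $z'$ and $\varphi(\alpha_{c'})$. The indices of the two intervals differ by at most $\Lambda+1$. Therefore every degree is at most $3(2\Lambda+3)V/R$.

The graph has $O(\Lambda V^2/R)$ edges. We discard the separator given by the results quoted above, and let the remaining components be the parts. The clients that form live pairs with one supplier are pairwise adjacent, so those that remain are in one part, and the supplier joins it. The suppliers with no such client form one more part.
\end{proof}

\subsection{Portals and the dynamic program}
We apply Lemma \ref{sep} recursively until every part has at most $R$ clients. This gives a tree of parts of depth $O(\log U)$. The chains of a leaf are the single points of its clients. We choose $R=O(\Lambda\del^{-2}\log^6(U+2))$ so that at most $\del U$ clients are discarded in total, which loses at most $\del W$. Every admissible triple of a remaining client passes through a chain of the lowest node that contains both its client and its supplier.

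A {\it portal} is a pair $(z,\kappa)\in Z\times\K$. In a {\it portal solution} each node of the tree selects its own portals, at most $1/\del$ for each of its chains and each commodity. A client may take an amount of $u$ from one portal $(z,\kappa)$ of a node containing it, provided that $z\leq\alpha_c$, and it then earns $u\pi_{c\kappa}$. A supplier sends multiples of $u$ to portals $(z,\kappa)$ of nodes containing it, provided that $\beta_s+o_\kappa\leq z$, and its totals by commodity must be in $\F_s$. Every portal must receive exactly what is taken from it. By transitivity, a portal solution gives an allocation of the same profit.

\begin{lemma}\label{portal}
Every allocation to the remaining clients can be converted into a portal solution with a loss of at most $\del W$.
\end{lemma}
\begin{proof}
Associate each triple of the allocation with a node, a chain of that node, and a point of the chain, as above. Consider the $h$ triples of one node, chain and commodity, and number them so that their points satisfy $z_1\leq\cdots\leq z_h$. Let $g=\lfloor\del h\rfloor$. The portals are the points $z_a$ such that $g+1$ divides $a$, and there are at most $1/\del$ of them.

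The first $g$ clients are not served. For $a>g$, client $a$ is served by the supplier of triple $a-g$. This is possible since one of $z_{a-g},\ldots,z_a$ is a portal. No supplier sends more than before, and at most a $\del$ fraction of the clients are lost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{engine}]
It suffices to find an optimal portal solution. A path from the root has at most $Q=O(k'R^3\Lambda^3|\K|\del^{-1}\log(U+2))$ portals. A state of a node lists the portals of its proper ancestors. For each of them it also gives the amount sent minus the amount taken by the members of the node, which is a multiple of $u$ in $[-Uu,Uu]$. There are $(2|Z||\K|(U+1))^{O(Q)}$ states.

For each state we compute the maximum profit of the clients of the node. We try all choices of its own portals. Then we add its children one at a time, keeping the best profit for each vector of balances. At the end we require zero balances at the portals of the node itself. At a leaf we add clients and suppliers one at a time in the same way, and for a supplier we enumerate and test all vectors of amounts. The running time is polynomial in $|\cS|$, $U$, and the number of states.
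\end{proof}

\section{A QPTAS for rank three}\label{sec:three}
Round the weights. The clients are the jobs, with their points, and with their weights as demands. The suppliers are the machines. We let $\Lambda=\Lambda_0$, so the instance is $k$-shallow by (\ref{shallow}).

A commodity is a triple $(B,o,w)$, where $B$ is a box, $o$ is an offset such that the terms $\theta^{-o_l}$ fit $B$, and $w$ is a job weight. Its profit for job $j$ is the rate of $B$ if $w_j=w$ and $B$ does not start before $r_j$, and it is zero otherwise. One unit of it has a usage of $1/w$ if $B$ is single, and of $\sum_l\theta^{-o_l}/(w|B|)$ if $B$ is bulk. A supply is feasible if the boxes it uses are disjoint and each has a total usage of at most $1$.

Given an allocation, delete the triples of zero profit, and interpret an amount $y$ given to job $j$ as a fraction $y/w_j$ of it. The true terms are at most $\theta^{-o_l}$, so this is a solution of the box problem with the same profit.

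Conversely, replace an assignment of $j$ to $B$ on $i$ by the commodity $(B,o,w_j)$, where $o_l=\min\{\alpha_{jl}-\beta_{il},\Lambda_0\}$. A term that changes stays below $\sigma$, so this commodity exists. The usage of a box grows by at most $3NG\theta^{-\Lambda_0}\leq\del$. Thus the two optima differ by $O(\del)W$.

Since $|\K|\leq f(1/\del)\log^4N$, Theorem \ref{engine} and Lemmas \ref{trunc}--\ref{reserve} give the algorithm of part 2 of Theorem \ref{main}.

\section{An EPTAS for rank two}\label{sec:two}
In this section $d=2$. We call a quantity {\it small} if it is at most $f(1/\del)(\log N)^{O(1)}$.

\subsection{Cutting the instance into pieces}
We extend the box problem by {\it fixed boxes}. A fixed box is open in advance. It has a point, which defines processing times as the point of a machine does, and a capacity in $[\del/N,1]$, which bounds its usage. An instance is {\it narrow} if it has at most $2kG$ fixed boxes, and its machines are partitioned into a small number of chains according to their points.

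\begin{lemma}\label{cut}
With a loss of $O(\del)W$, the box problem reduces to $f(1/\del)N^{O(1)}$ narrow instances, each to be solved with an error of $O(\del)$ times its own weight.
\end{lemma}
\begin{proof}
Let $z_1,z_2,\ldots$ be the maximal points of jobs, by increasing first coordinate, and thus by decreasing second coordinate. Let $(X_t,Y_t)=z_t-\Lambda_0\one$. Job $j$ {\it straddles} $t$ if $\alpha_{j1}>X_t$ and $\alpha_{j2}>Y_t$. Since $z_t$ is maximal, in this case $z_{tl}\in[\alpha_{jl},\alpha_{jl}+\Lambda_0)$ for some $l$. Hence a job straddles at most $2\Lambda_0$ indices.

Let the {\it cuts} be the indices in one residue class modulo $2\Lambda_0/\del$. We choose the class so that the jobs straddling cuts have weight at most $\del W$, and delete them. For consecutive cuts $t<t'$, the jobs with $X_t<\alpha_{j1}\leq X_{t'}$ form a {\it piece}. So do the jobs before the first cut, and those after the last cut. Empty pieces are ignored.

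Machine $i$ is {\it useful} for job $j$ if $\beta_i\leq\alpha_j$. A job after cut $t$ has $\alpha_{j2}\leq Y_t$. So a machine that is useful on both sides of this cut has $\beta_i\leq(X_t,Y_t)$, and by (\ref{shallow}) there are fewer than $k$ such machines. We call a machine {\it shared} if it is useful in more than one piece. It is {\it present} in every piece from the first to the last one in which it is useful.

Let $j$ be in the piece between $t$ and $t'$, and let $s$ be the first index with $z_{s1}\geq\alpha_{j1}$. Then $\alpha_j\leq z_s$ and $t-\Lambda_0<s\leq t'$. The two extreme pieces are similar. So the useful machines of a piece lie below $O(\Lambda_0/\del)$ of the points $z_s$. By (\ref{shallow}), all but $k$ of the machines below $z_s$ lie on $2\Lambda_0$ axis-parallel lines. Therefore, the machines of a piece form a small number of chains.

It remains to divide the shared machines. Build a balanced binary tree with $h=O(\log N)$ levels over the ordered pieces. A {\it budget} is an integer power of $1+\del/h$ in $[\del/N,1]$. At most $2k$ machines are present both inside and outside a given node. A state of the node specifies their open boxes and a budget for each box. A leaf with a state is a narrow instance, in which these boxes are the fixed ones.

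At an inner node, consider the machines present in both children. For those that do not appear in the state, try all sets of open boxes, with budgets of $1$. For each box of these machines, try all pairs of budgets for the children whose sum does not exceed its budget. Any other budget is passed to the child in which its machine is present. We keep the best combination of the solutions of the children. The numbers of states and of choices are at most $(2\log N)^{f(1/\del)}$, which is at most $f(1/\del)N$ for another function $f$.

Consider an optimal solution, in which piece $P$ has a usage of $u_P$ in some box of a shared machine present in $P$. Give the leaf the value $(1-3\del)u_P+\del/N$, and give an inner node the sum of the values of its children, always rounding up to a budget. No value exceeds $(1-2\del)(1+\del/h)^h\leq1$. So the optimal solution, scaled by $1-3\del$, is consistent with one of the choices. The errors of the leaves sum to $O(\del)W$.
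\end{proof}

\subsection{Reducing the number of types}
We now consider one narrow instance, of weight $W$. The {\it type} of a machine is its point. The type of a job consists of its point, weight and release date.

\begin{lemma}\label{types}
With a loss of $O(\del)W$, we may assume that the weights are rounded and that the numbers of machine types and job types are small.
\end{lemma}
\begin{proof}
Number the machines of a chain by non-decreasing points. Let $a^+$ be the least number of the form $\lfloor\theta^t\rfloor$ that is at least $a$, so $a^+\leq a+\lfloor\del a\rfloor$. Replace machine $a$ by a copy of machine $a^+$, or of the last machine if the chain is shorter. The number of types becomes small, and no machine improves.

Given a solution for the old machines, delete from each chain the least profitable residue class modulo $1/\del$, and renumber. The boxes of machine $a$ move to a position $a'\leq a-\lfloor\del a\rfloor$. Since $(a')^+\leq a$, they remain feasible on the new machine in this position.

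Next, round the weights, and round the release dates up to multiples of $1/G$. The latter does not change the box problem. Round $\alpha_{jl}$ down to the nearest value $\beta_{il}+t$, where $i$ is a machine or a fixed box and $t\in\{0,\ldots,\Lambda_0\}$. If there is no such value then $j$ fits nowhere, and it is deleted. A term that changes either stays above $1$ or stays at most $\theta^{-\Lambda_0}$. So every job fits the same boxes as before. The usage of a box grows by at most $2NG\theta^{-\Lambda_0}\leq\del^2/N$, which is at most $\del$ times its capacity.
\end{proof}

Let $T\geq4G^2/\sigma$ be a small upper bound on the total number of job types, machine types and fixed boxes. We apply Lemma \ref{reserve} again, with the job types as classes. Its proof is not affected by fixed boxes, which are neither reserved nor counted. Every job type now has fewer than $k$ fast machines.

\subsection{Multiplicities as a third coordinate}
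The differences $\alpha_{jl}-\beta_{il}$ that matter still range over $\Omega(\log N)$ values, which is too many for an EPTAS. We therefore compare the processing time of an entire job type with the number of machines of a type.

In what follows, $j$ is a job type, and $w_j=W\theta^{-\nu_j}$ is the weight of each of its jobs. A supplier $i$ is a non-empty machine type or a fixed box. Let $m_i$ be its number of machines or its capacity, respectively, and let $\mu_i=\lfloor\log_\theta m_i\rfloor$. Let $\lambda$ be the least integer with $\theta^\lambda\geq T^5$. For a pair $(i,j)$ define
$$x_l=(\alpha_{jl}-\nu_j)-(\beta_{il}-\mu_i)\quad(l=1,2),\qquad x_3=\nu_j-\mu_i .$$
The two terms of $p_{ij}$ are $\theta^{-x_l-x_3}$, and
\begin{equation}\label{ident}
\frac1{w_j}=\frac{\theta^{\mu_i+x_3}}W,\qquad\frac{p_{ij}}{w_j}=\frac{\theta^{\mu_i}(\theta^{-x_1}+\theta^{-x_2})}W .
\end{equation}
The total processing time of type $j$ on a machine of type $i$ is at most $Wp_{ij}/w_j$.

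Call $i$ {\it large} if $m_i\geq T^3$. Call $(i,j)$ {\it cheap} if $i$ is large and $Wp_{ij}/w_j\leq m_i/T^4$. The {\it fallback rate} $\pi_j$ is the best rate of a box that $j$ fits in a cheap pair, and it is zero if there is none. Let $\Pi_0$ be the total profit of all jobs at their fallback rates. A job type is {\it free} if it has a cheap pair in which both terms are below $\sigma$. No solution gives a free type a rate above $\pi_j$.

\begin{claim}\label{cheap}
(a) If $(i,j)$ is cheap and $j$ fits $B$ on $i$, then all jobs of type $j$ can be placed at the rate of $B$ on $2m_i/T^3$ additional machines of type $i$.

(b) The pair $(i,j)$ is cheap if $i$ is large and $x_1,x_2\geq\lambda$. It is also cheap if $x_3<-\lambda$ and $j$ fits some box on $i$.
\end{claim}
\begin{proof}
If $p_{ij}<\sigma$ we may take $B$ to be bulk. Then, in all cases, a job has a usage of at most $p_{ij}/\sigma$. So $\lceil m_i/(T^4\sigma)\rceil\leq2m_i/T^3$ boxes suffice. The first case of (b) follows from (\ref{ident}). In the second case, $1\leq W/w_j\leq m_i/T^5$ and $p_{ij}\leq2$.
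\end{proof}

We define an allocation instance with $\Lambda=3\lambda$. The clients are the job types that are not free, with their total weights as demands. The points of client $j$ and supplier $i$ are
$$(\alpha_{j1}-\nu_j,\ \alpha_{j2}-\nu_j,\ \nu_j)+\lambda\one\qquad\mbox{and}\qquad(\beta_{i1}-\mu_i,\ \beta_{i2}-\mu_i,\ \mu_i).$$
The {\it label} of an integer $\nu$ is $\nu$ itself if $\nu\leq2\lambda$, and it is its residue class modulo $\lambda$ otherwise. A commodity consists of a box $B$, the label of a non-negative integer, and a vector $e\in\{-\lambda,\ldots,2\lambda\}^3$. We require that the {\it nominal terms} $\theta^{-e_1-e_3}$ and $\theta^{-e_2-e_3}$ fit $B$, and that $e_3\leq\lambda$ if $B$ is single. Its offset is $e+\lambda\one$, so it is admissible for $(i,j)$ exactly when $e\leq x$.

The profit of the commodity for $j$ is the positive part of the rate of $B$ minus $\pi_j$, provided that its label is that of $\nu_j$ and $B$ does not start before $r_j$. Otherwise the profit is zero. At supplier $i$, one unit of it has a usage of
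$$\frac{\theta^{\mu_i+e_3}}W\ \mbox{ if $B$ is single,}\qquad\frac{\theta^{\mu_i}(\theta^{-e_1}+\theta^{-e_2})}{W|B|}\ \mbox{ if $B$ is bulk.}$$
Supplier $i$ may supply a commodity of a single box only if its label is that of $\mu_i+e_3$. Let $D_B$ be the total usage of box $B$ in a supply. A fixed box may use only itself, up to its capacity. For a machine type, we take $\lceil D_B\rceil$ copies of each box $B$, and require that no time is covered by more than $m_i$ copies. Since boxes are intervals, this holds exactly when the copies can be opened on $m_i$ machines.

\begin{claim}
The allocation instance is $(k+2kG)$-shallow.
\end{claim}
\begin{proof}
Let $j$ be a client and $i$ a machine type with $x\geq2\lambda\one$. Both terms are below $\sigma$. If $i$ were large, $j$ would be free by Claim \ref{cheap}. So $m_i<T^3$, and (\ref{ident}) gives $Wp_{ij}/w_j\leq2/T^7<\sigma/T$. Thus the machines of type $i$ are fast for $j$, and there are fewer than $k$ such types. There are at most $2kG$ fixed boxes.
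\end{proof}

\begin{lemma}\label{forward}
If the box problem has a solution of profit $\Pi$, then there is an allocation of profit at least $\Pi-\Pi_0-O(\del)W$.
\end{lemma}
\begin{proof}
We count only the profit above the fallback rates, so we ignore free types and cheap pairs. By Claim \ref{cheap}, all other assignments have $x_3\geq-\lambda$.

The total processing time assigned to supplier $i$ is at most $2m_i$. By (\ref{ident}), a pair with $\min\{x_1,x_2\}<-\lambda$ therefore carries a weight of at most $2\theta W/T^5$. The single boxes of $i$ hold at most $Gm_i$ jobs, so a pair with $x_3>\lambda$ carries a weight of at most $G\theta W/T^5$ in single boxes. There are at most $T^2$ pairs, so we can delete all these assignments and lose $O(\del)W$.

For every remaining assignment, use the commodity with its box, the label of $\nu_j$, and $e_l=\min\{x_l,2\lambda\}$ for $l=1,2,3$. A nominal term either equals the true term, or both are at most $\theta^{-\lambda}<\sigma$. So this commodity exists. For a single box we have $e_3=x_3$, so the label is allowed and the usage is unchanged.

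For a bulk box there are two cases. If $\min\{x_1,x_2\}\leq\lambda$, the usage grows by a factor of at most $1+\theta^{-\lambda}$. Otherwise $i$ is not large, since the pair is not cheap. All such assignments together add at most $2Gm_i/T^{10}\leq\del\min\{1,m_i\}$ to $D_B$. Dividing all amounts by $1+2\del$ makes the supplies feasible.
\end{proof}

\begin{lemma}\label{backward}
An allocation of profit $\Pi$ can be converted in polynomial time into a solution of the box problem of profit at least $\Pi_0+\Pi-O(\del)W$.
\end{lemma}
\begin{proof}
Delete the triples of zero profit, and divide all amounts by $1+2\del$. Interpret an amount as a weight of jobs of type $j$, spread evenly over these jobs and over the copies of the box. Since $e\leq x$, the jobs fit their boxes. By (\ref{ident}), their true usage is at most that of the commodity, unless $B$ is single and $g=x_3-e_3>0$.

In this last case, $\nu_j$ and $\mu_i+e_3$ are distinct integers with the same label. Hence $g\geq\lambda$ and $\mu_i+e_3>2\lambda$, so $\mu_i>\lambda$ and $i$ is large. The true terms are at most $\theta^{-g}$ times the nominal ones. Thus $p_{ij}\leq\theta^{-g}(1+2\del)|B|<\sigma$. We move these jobs to the bulk box with the same interval. There, their usage per unit of weight is at most $(1+2\del)\theta^{-g}/w_j=(1+2\del)\theta^{\mu_i+e_3}/W$. Due to the initial scaling, the total usage of the two boxes of this interval is at most its value in the allocation. After rounding up we need at most one more copy for each interval, and thus at most $G^2\leq m_i/T^2$ additional machines.

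All unassigned fractions of jobs are placed at their fallback rates, using Claim \ref{cheap}. In total, a large type $i$ gets at most $3m_i/T^2$ additional machines. We keep its $m_i$ most profitable machines, and lose at most a $3/T^2$ fraction of the profit.
\end{proof}

The allocation instance has at most $T$ clients and suppliers. Its parameters $\Lambda$ and $|\K|$ are at most $f(1/\del)(\log T)^{O(1)}$. By Theorem \ref{engine}, it is solved in
$$2^{f(1/\del)(\log T)^{O(1)}}\leq2^{f(1/\del)^2}\cdot2^{(\log T)^{O(1)}}$$
steps. Since $T$ is small, this is at most $f(1/\del)N$ for another function $f$. Lemmas \ref{types}, \ref{forward} and \ref{backward} thus solve a narrow instance with an error of $O(\del)W$. Together with Lemmas \ref{trunc}--\ref{reserve} and \ref{cut}, this proves part 1 of Theorem \ref{main}.

\section{Lower bounds for ranks three and four}\label{sec:hard}
In this section all release dates are zero. We use the quasi-linear PCP theorem of Dinur \cite{Dinur}, combined with the linear size reduction of the number of occurrences in \cite{PY}. They give constants $\Delta$ and $\gamma>0$, and a polynomial time reduction with the following properties. A 3-CNF formula with $M_0$ clauses is mapped to a formula with $M\leq M_0(\log M_0)^{O(1)}$ clauses, each on at most three variables, in which every variable occurs in at most $\Delta$ clauses. Satisfiability is preserved. If the original formula is unsatisfiable, every assignment violates at least $\gamma M$ clauses. We may assume that $M$ is sufficiently large.

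Our construction encodes choices by jobs that block all but one machine of a set, as in \cite{LST}. It encodes inequalities by exponentially scaled coordinates, as in \cite{BKTW}. Its connections are routed in three stages, as in a Clos network \cite{Clos}.

\subsection{A layout of the formula}
Every variable $x$ has a {\it group} of two {\it options}, $(x,0)$ and $(x,1)$. Every clause $C$ has a group with an option $(C,\tau)$ for each assignment $\tau$ to its variables that satisfies it. For each occurrence of $x$ in $C$ and each $b\in\{0,1\}$ there is a {\it check} $(x,C,b)$. It is joined by a {\it link} to $(x,b)$, and to every $(C,\tau)$ with $\tau(x)\neq b$.

A check has at most five links. All options of a group have the same number of links, called the degree of the group. The sum of the degrees of the groups equals the number of checks.

For a suitable $D=O(\sqrt M)$, partition the groups and the checks into at most $D$ numbered {\it blocks}. Each block holds only groups or only checks, and it is incident with at most $D$ links. Color the links greedily with the colors $1,\ldots,2D$, so that the links of each block have distinct colors. A link of color $c$ from block $a$ to block $a'$ is replaced by a path through four new {\it relays},
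$$X(a,c),\quad Y(a,c),\quad Y(a',c),\quad X(a',c).$$
Options, checks and relays are called {\it stations}. The five edges of each path are called {\it arcs}.

We place the stations at distinct even integers. To the left of zero, moving away from zero, there is a {\it segment} for each block $a=1,2,\ldots$. It holds the relays $X(a,c)$ by increasing $c$, followed by the members of the block, with each group placed consecutively. To the right of zero there is a segment for each color $c=1,2,\ldots$, which holds the relays $Y(a,c)$ by increasing $a$. The {\it span} of an arc is the closed interval between its ends.

Each arc gets a pair of integers $(g,h)$. The {\it long} arc between $X(a,c)$ and $Y(a,c)$ gets $(a,c)$. Every other arc is {\it short} and lies within one segment. A segment has at most $D$ short arcs, and the $t$-th of them gets $(D+t,-t)$.

\begin{claim}\label{layout}
Consider distinct arcs with pairs $(g,h)$ and $(g',h')$. If an end of the first is in the span of the second, then $g'>g$ or $h'>h$.
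\end{claim}
\begin{proof}
The pairs of a long arc and a short arc are incomparable. So are the pairs of two short arcs of one segment, and short arcs of different segments have disjoint spans. If both arcs are long and $(g',h')\leq(g,h)$, then both ends of the second are strictly closer to zero than the corresponding ends of the first.
\end{proof}

\subsection{The scheduling instance}
Let $K=M^3$ and $L=\Delta+8$. Stations and arcs are called {\it nodes}, and their number is $V=O(M)$. A station has level $0$, and an arc has level $3h-2g+7D\in[0,13D]$. A node $v$ of level $\ell_v$ consists of $K^{\ell_v}$ identical machines. Every job has a set of {\it home} nodes.
\begin{itemize}
\item A group of degree $q$ has one job of weight $q$ for each of its options but one. The homes of these {\it group jobs} are all options of the group.
\item An option with $q$ links is the only home of a job of weight $L-q$. A check with $q$ links is the only home of a job of weight $L-q+1$.
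\item For every arc of level $\ell$ and each of its two ends there is a {\it stream} of jobs of weight $K^{-\ell-1}$, whose homes are the arc and that end. The total weight of the stream is $1$ if the end is an option, and $L$ otherwise.
\end{itemize}
Jobs of the first two kinds are {\it rigid}. A link has nine inner nodes, and its streams have a total weight of $9L+1$. Since the degrees of the groups sum to the number of checks, the total weight of all jobs is $LV$.

The points $\beta_v$ of the nodes and $\alpha_j$ of the jobs are as follows. The last column is used only for rank four.
\begin{center}
\begin{tabular}{l|l|c}
 & point & fourth coordinate\\ \hline
station at $s$ & $(0,\ s,\ -s)$ & $-2D$\\
arc with span $[s,t]$ and pair $(g,h)$ & $(2g,\ s,\ -t)$ & $2h$\\
stream at the end $s$ of this arc & $(2g+1,\ s,\ 1-s)$ & $2h+1$\\
stream at the end $t$ of this arc & $(2g+1,\ t+1,\ -t)$ & $2h+1$\\
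rigid job whose extreme homes are at $s\leq t$ & $(0,\ t+1,\ 1-s)$ & $0$
\end{tabular}
\end{center}
The processing time of $j$ on a machine of node $v$ is
$$p_{vj}=w_jK^{\ell_v}\rho_{vj},\qquad\mbox{where}\quad\rho_{vj}=\sum_lK^{\beta_{vl}-\alpha_{jl}}.$$
With three coordinates, this is an instance of rank three and size $2^{O(\sqrt M\log M)}$. For rank four we add the last coordinate and set all levels to zero, and then the size is polynomial in $M$. The rest of the analysis applies to both instances.

\begin{claim}\label{home}
If $v$ is a home of $j$, then $1\leq\rho_{vj}\leq1+3/K$. Otherwise, $\rho_{vj}\geq K$ or $p_{vj}\geq K$.
\end{claim}
\begin{proof}
At a home, exactly one coordinate of $\beta_v-\alpha_j$ is zero, and the others are negative. Let $v$ be another node. For a rigid job, the first coordinate is positive if $v$ is an arc, and the second or the third is positive if $v$ is a station. For a job of a stream, the second or the third coordinate is positive, unless $v$ is an arc whose span contains the station of the stream.

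In this remaining case, let $(g,h)$ and $\ell$ belong to the arc of the stream, and let $(g',h')$ belong to $v$. If $g'>g$, the first coordinate is positive. Otherwise, $h'>h$ by Claim \ref{layout}. For rank four, the last coordinate is then positive. For rank three, the first term alone gives
$$p_{vj}\geq K^{-\ell-1}K^{\ell_v}K^{2g'-2g-1}=K^{3(h'-h)-2}\geq K.\qedhere$$
\end{proof}

\subsection{Analysis}
Suppose that the processing times on one machine are $\rho$ times the weights. Then every order without idle time has cost $\frac\rho2((\sum w_j)^2+\sum w_j^2)$. By convexity, a set of jobs of total weight $y$ on node $v$, all with $\rho_{vj}\geq\rho$, costs at least
\begin{equation}\label{cost}
\frac\rho2\Big(y^2+K^{\ell_v}\sum w_j^2\Big).
\end{equation}
This is also an upper bound if all $\rho_{vj}\leq\rho$, the node has no other jobs, and the weight is spread evenly over its machines. Let $\Phi=\frac12VL^2+\frac12\sum_{j\ \rm rigid}w_j^2$, so $\Phi=\Theta(M)$.

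\begin{lemma}\label{yes}
If the formula is satisfiable, there is a schedule of cost at most $\Phi+o(1)$.
\end{lemma}
\begin{proof}
In each group, choose the option that agrees with a satisfying assignment, and put one group job on each of the other options. Every check is linked to exactly one chosen option.

Follow each link from its option to its check. If the option is chosen, it takes the first stream, and each inner node takes the entire stream that follows it. Otherwise, each inner node takes a weight of $1$ from the preceding stream and $L-1$ from the following one, and the check takes the remaining weight of $1$.

Every job is at a home, and every node has a weight of exactly $L$. An arc of level $\ell$ gets a multiple of $K^{\ell+1}$ jobs of equal weights, so they can be spread evenly. A job of a stream has $K^{\ell_v}w_j\leq1/K$ at its homes. By (\ref{cost}), the cost is at most $(1+3/K)(\Phi+LV/K)$.
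\end{proof}

\begin{lemma}\label{no}
There is a constant $\zeta>0$ such that if some schedule has cost at most $\Phi+\zeta M$, then some assignment violates fewer than $\gamma M$ clauses.
\end{lemma}
\begin{proof}
The jobs that run with $p_{vj}\geq K$ have a total weight of $O(M/K)$. Let $y_v$ be the weight of the jobs on $v$ with $\rho_{vj}\geq K$. By (\ref{cost}), $\sum_vy_v^2=O(M/K)$, and so $\sum_vy_v=O(\sqrt{VM/K})=o(1)$. By Claim \ref{home}, all jobs are at their homes except for a weight of $o(1)$. In particular, all rigid jobs are.

Let $L_v$ be the weight of the jobs that run on $v$ and have it as a home. Then $\sum_vL_v=LV-o(1)$, and (\ref{cost}) gives $\sum_vL_v^2\leq VL^2+2\zeta M$. Hence
$$\sum_v(L_v-L)^2\leq2\zeta M+o(1).$$
Let $\xi=1/100$, and call $v$ {\it bad} if $|L_v-L|>\xi$. There are at most $3\zeta M/\xi^2$ bad nodes.

In each group, choose an option without a group job. The choices of the variables define an assignment. Suppose that it violates a clause $C$, whose chosen option is $(C,\tau)$. Then some variable $x$ of $C$ has a chosen option $(x,b)$ with $\tau(x)\neq b$. Both options are linked to the check $(x,C,b)$. We claim that there is a bad node among these two options, the check, and the inner nodes of the $q\leq5$ links of the check.

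Assume otherwise. The two ends of each of these links together receive a weight of at most $1+9\xi$ from its streams. An option receives at most $1$ from each link. Thus, a chosen option that is not bad receives at least $1-\xi$ from each link. The weight of the check is therefore at most
$$(L-q+1)+(q-2)(1+9\xi)+2\cdot10\xi\leq L-1+47\xi<L-\xi,$$
a contradiction.

A node is found in this way for at most $\Delta$ clauses. So at most $3\Delta\zeta M/\xi^2$ clauses are violated, and we take $\zeta=\gamma\xi^2/(4\Delta)$.
\end{proof}

Since $\Phi=\Theta(M)$, Lemmas \ref{yes} and \ref{no} give a constant $\eps_0>0$ such that a $(1+\eps_0)$-approximation decides satisfiability. For rank four the reduction is polynomial, and an instance of rank four is also an instance of any larger rank. This proves part 3 of Theorem \ref{main}.

For rank three we have $\log|I|\leq\sqrt{M_0}(\log M_0)^{O(1)}$. A running time of $2^{O((\log|I|)^{c'})}$ with $c'<2$ would thus decide satisfiability in time $2^{o(M_0)}$, contrary to ETH. This completes the proof of part 2.

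\end{document}
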